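\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremcite}{Theorem}
\renewcommand{\thetheoremcite}{\Alph{theoremcite}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\dm}{\,\mathrm dm}
\newcommand{\EE}{\mathbb E}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Shift-type invariant subspaces of arbitrary multiplicity]{On shift-type invariant subspaces of arbitrary multiplicity for polynomially bounded operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of K\'erchy, a contraction whose unitary asymptote contains the bilateral shift of multiplicity $N\le\infty$ is similar, on some invariant subspace, to the unilateral shift of multiplicity $N$. Gamal' extended the case $N=1$ to polynomially bounded operators and left the case $N=\infty$ open. We settle all multiplicities. If $N$ is finite and the polynomial bound is $M$, then the subspace exists, and the square of the similarity constant can be made less than $1+CN(M^2-1)+\varepsilon$ with an absolute constant $C$. Up to the value of $C$, this is optimal for all $N$ and $M$. For $N=\infty$ the statement is false, even for operators which are quasisimilar to the unilateral shift of infinite multiplicity and have polynomial bound arbitrarily close to $1$.
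\end{abstract}

\maketitle

\section{Introduction}

All Hilbert spaces are complex and separable, and all operators are linear and bounded. We write $\operatorname{Lat}T$ for the lattice of invariant subspaces of $T$, and $\mathcal I(R,T)$ for the space of transformations $W$ with $WR=TW$. Similarity is denoted by $\approx$ and unitary equivalence by $\cong$. The operators $R$ and $T$ are \emph{quasisimilar}, $R\sim T$, if each of $\mathcal I(R,T)$ and $\mathcal I(T,R)$ contains an injection with dense range.

Let $m$ be the normalized Lebesgue measure on the unit circle $\TT$. For $1\le N\le\infty$, let $L^2_N$ and $H^2_N$ be the Lebesgue and Hardy spaces of functions with values in $\mathbb C^N$. Here $\mathbb C^\infty=\ell^2$, the Euclidean norm is $|\cdot|$, and $\{e_i\}$ is the standard basis. Multiplication by $z$ on these spaces gives the \emph{bilateral shift} $U_N$ and the \emph{unilateral shift} $S_N$. If $W\in\mathcal I(S_N,T)$ is bounded below, then $\mathcal M=WH^2_N\in\operatorname{Lat}T$ and $T|_{\mathcal M}\approx S_N$, and every such $\mathcal M$ arises in this way. The \emph{similarity constant} of $W$ is
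$$\kappa(W)=\|W\|\|W^{-1}\|,$$
the inverse being taken on $\mathcal M$.

An operator $T$ on $\HH$ is \emph{polynomially bounded} if
$$C_{{\rm pol},T}=\sup\{\|p(T)\|: p \text{ is a polynomial},\ \|p\|_\infty\le1\}<\infty.$$
In this case $\HH=\HH_a\dotplus\HH_s$ with $\HH_a,\HH_s\in\operatorname{Lat}T$, where $T|_{\HH_s}$ is similar to a singular unitary operator and $T|_{\HH_a}$ is \emph{absolutely continuous} (a.c.). The latter means that it has a weak-$*$ continuous $H^\infty$-functional calculus; see \cite{K16}.

The \emph{unitary asymptote} of $T$ \cite{K89} consists of a unitary operator $T^{(a)}$ on a space $\HH^{(a)}$ and of $X_T\in\mathcal I(T,T^{(a)})$ such that
\begin{equation}\label{asym}
\|X_Tx\|^2=\mathop{\rm Lim}_n\|T^nx\|^2,\qquad
\operatorname{clos}\bigcup_{n\ge0}(T^{(a)})^{-n}X_T\HH=\HH^{(a)},
\end{equation}
where $\mathop{\rm Lim}$ is a Banach limit. We say that $T^{(a)}$ \emph{contains} $U_N$ if $U_N$ is an orthogonal summand of $T^{(a)}$. By \cite[Theorem 2]{K89}, this holds whenever some element of $\mathcal I(T,U_N)$ has dense range.

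K\'erchy \cite{K07} proved that if $T$ is a contraction and $T^{(a)}$ contains $U_N$, $1\le N\le\infty$, then there are $W\in\mathcal I(S_N,T)$ with $\kappa(W)$ arbitrarily close to $1$; see also \cite[Sec. IX.3]{SFBK}. Gamal' \cite[Theorem 1.1 and Corollary 1.2]{G20} treated polynomially bounded operators for $N=1$, with a bound for $\kappa(W)$ of order $C_{{\rm pol},T}^4$. In \cite{G22} she showed that the resulting subspaces span $\HH$ when $T$ is a.c. It is stated in \cite[Remark 1.5]{G20}, without proof or estimate, that finite $N$ can be reached by induction, and the case $N=\infty$ is posed there as an open question.

We answer this question in the negative and find the true size of the similarity constant for finite $N$. Below, $K$ is the absolute constant from Bourgain's theorem (Theorem \ref{bourgain}).

\begin{theorem}\label{upper}
Suppose that $N\in\mathbb N$, $T$ is a polynomially bounded operator on $\HH$, and $T^{(a)}$ contains $U_N$. Then for every $\varepsilon>0$ there exists $W\in\mathcal I(S_N,T)$ which is bounded below and satisfies
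$$\kappa(W)^2<1+2K^2N(C_{{\rm pol},T}^2-1)+\varepsilon.$$
If $T$ is a.c., then the ranges of such $W$ span $\HH$.
\end{theorem}

\begin{theorem}\label{lower}
There is an absolute constant $c>0$ with the following property. For every $M>1$ there exists an operator $T$ such that $C_{{\rm pol},T}\le M$, $T\sim S_\infty$, $T^{(a)}\cong U_\infty$, and
$$\kappa(W)^2\ge1+cN(M^2-1)$$
for every $N\in\mathbb N$ and every $W\in\mathcal I(S_N,T)$ which is bounded below. In particular, there is no $\mathcal M\in\operatorname{Lat}T$ such that $T|_{\mathcal M}\approx S_\infty$.
\end{theorem}

For $N\in\mathbb N$ and $M\ge1$ put $\kappa(N,M)=\sup_T\inf_W\kappa(W)$. Here $T$ runs over the operators with $C_{{\rm pol},T}\le M$ whose unitary asymptote contains $U_N$, and $W$ runs over the elements of $\mathcal I(S_N,T)$ which are bounded below. The two theorems give at once the following.

\begin{corollary}
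For all $N\in\mathbb N$ and $M\ge1$,
$$cN(M^2-1)\le\kappa(N,M)^2-1\le2K^2N(M^2-1).$$
\end{corollary}

\begin{remark}
For $N=1$, Theorem \ref{upper} replaces the fourth power of $C_{{\rm pol},T}$ in \cite{G20} by the first power. For $C_{{\rm pol},T}=1$ it gives K\'erchy's bound in finite multiplicity. The absolute constants $c$ and $2K^2$ are not claimed to be optimal.
\end{remark}

\begin{remark}
By K\'erchy's theorem, the operator in Theorem \ref{lower} is not similar to a contraction. The first polynomially bounded operator with this property is due to Pisier \cite{P}; see also \cite{DP,McC}. From his example we borrow the idea of pairing derivatives with a lacunary Hankel symbol. Our symbol involves no anticommuting matrices, and the estimates for it are proved directly.
\end{remark}

Sec. 2 collects the consequences of Bourgain's theorem that we need. In Sec. 3 we find a subspace on which $T$ is similar to $S_N$, without an estimate. In Sec. 4 we show how to pass to a smaller subspace with a good constant, and Theorem \ref{upper} follows in Sec. 5. In Sec. 6 we construct a quadratic form on $H^2_\infty$, from which Theorem \ref{lower} is derived in Sec. 7.

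\section{Consequences of Bourgain's result}

\begin{theoremcite}[\cite{B}]\label{bourgain}
There is an absolute constant $K$ such that every bounded linear map $L$ from the disc algebra to a Hilbert space satisfies $\|L\varphi\|\le K\|L\|\|\varphi\|_{L^2(\mu)}$ for all $\varphi$, with some probability measure $\mu$ on $\TT$ depending on $L$.
\end{theoremcite}

The next two statements are essentially in \cite{BP} and \cite[Sec. 2]{G20}.

\begin{lemma}\label{weight}
Suppose that $L\colon H^\infty\to\HH$ is linear and weak-$*$ to weak continuous. Then there exists $0\le w\in L^1$ such that $\int w\dm\le K^2\|L\|^2$ and $\|L\varphi\|^2\le\int|\varphi|^2w\dm$ for all $\varphi\in H^\infty$.
\end{lemma}

\begin{proof}
Take $\mu$ from Theorem \ref{bourgain}. Let $F\subset\TT$ be compact with $m(F)=0$, and let $\psi$ be a function from the disc algebra peaking on $F$. For $\varphi$ in the disc algebra, $(1-\psi^n)\varphi\to\varphi$ weak-$*$. Hence $\|L\varphi\|^2\le K^2\|L\|^2\int_{\TT\setminus F}|\varphi|^2\,\mathrm d\mu$. By regularity, the singular part of $\mu$ can be discarded. For $\varphi\in H^\infty$, apply the resulting inequality to $\varphi(rz)$ and let $r\to1$.
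\end{proof}

\begin{corollary}\label{corb}
Suppose that $T$ is a.c. and $C_{{\rm pol},T}\le M$.

{\rm(i)} For every $x\in\HH$ there exists $0\le w\in L^1$ with $\int w\dm\le K^2M^2\|x\|^2$ and with the following property. If $b>0$ and $\rho$ is an outer function with $|\rho|^2=\min(1,b^2/w)$ on $\TT$, then $\varphi\mapsto(\varphi\rho)(T)x$ extends from $H^\infty$ to an element of $\mathcal I(S_1,T)$ of norm at most $b$.

{\rm(ii)} If $\varphi_j\in H^\infty$ and $x_j\in\HH$, then
$$\Bigl\|\sum_j\varphi_j(T)x_j\Bigr\|^2\le K^2M^2\Bigl\|\sum_j|\varphi_j|^2\Bigr\|_\infty\sum_j\|x_j\|^2,$$
and the series on the left converges if the right side is finite.
\end{corollary}

\begin{proof}
For (i), apply Lemma \ref{weight} to $\varphi\mapsto\varphi(T)x$. Applying it to $\varphi\mapsto\varphi(T^*)y$, we get $\sum_j\|\varphi_j(T)^*y\|^2\le K^2M^2\|\sum_j|\varphi_j|^2\|_\infty\|y\|^2$. This is the adjoint form of (ii).
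\end{proof}

\section{Preliminaries: operators intertwined with bilateral shifts}

The gluing by outer functions in the following proof is taken from \cite{G20}.

\begin{proposition}\label{exist}
Under the assumptions of Theorem \ref{upper}, some $W_0\in\mathcal I(S_N,T)$ is bounded below.
\end{proposition}

\begin{proof}
Put $M=C_{{\rm pol},T}$. Regard $L^2_N$ as a reducing subspace of $T^{(a)}$, and let $X$ be $X_T$ followed by the orthogonal projection onto $L^2_N$. Then $X\HH_s=\{0\}$, because a singular and an absolutely continuous unitary operator have no nonzero intertwiner. Let $P_a$ be the projection onto $\HH_a$ along $\HH_s$, and put $C_0=2\|P_a\|$.

Let $f\in L^2_N$ and $0<\delta'<\|f\|$. By \eqref{asym}, there are $y$ and $k$ with $\|X_Ty-z^kf\|<\delta'$. Since $\liminf_j\|T^jy\|\le\|X_Ty\|$, there is $j$ with $\|T^jy\|<2\|f\|$. For $x=P_aT^jy$ and $n=j+k$ we obtain
\begin{equation}\label{approx}
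x\in\HH_a,\qquad\|x\|\le C_0\|f\|,\qquad\|Xx-z^nf\|<\delta'.
\end{equation}
From now on we work in $\HH_a$.

Put $\delta=1/(4\sqrt N)$ and $b=2KMC_0$, and fix $i\le N$. If $V\in\mathcal I(S_1,T)$, then $XV$ is multiplication by the function $XV1$, and $|XV1|\le\|X\|\|V\|$ a.e. Call a set $\tau\subset\TT$ of positive measure \emph{good} if there are $V\in\mathcal I(S_1,T)$ with $\|V\|\le b$ and a unimodular function $\alpha$ on $\tau$ such that $|XV1-\alpha e_i|\le\delta$ on $\tau$.

Every set $\sigma$ of positive measure contains a good set. Indeed, apply \eqref{approx} with $f=\chi_\sigma e_i$ and $\delta'=\delta m(\sigma)^{1/2}/2$. The weight $w$ of $x$ from Corollary \ref{corb}(i) satisfies $\int w\dm\le b^2m(\sigma)/4$. By Chebyshev's inequality, the set
$$\tau=\{\zeta\in\sigma: w(\zeta)\le b^2,\ |(Xx)(\zeta)-\zeta^ne_i|\le\delta\}$$
has measure at least $m(\sigma)/2$. The map $V$ from Corollary \ref{corb}(i) satisfies $XV1=\rho Xx$, and $|\rho|=1$ on $\tau$. So $\tau$ is good.

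Consequently, up to a null set, $\TT$ is a countable disjoint union of good sets $\tau_j$, with corresponding $V_j$ and $\alpha_j$. Take $\varepsilon_j>0$ with $\sum_j\varepsilon_j^2\le\min(1,\delta/(b\|X\|))$. Let $\eta_j$ be outer, with $|\eta_j|=1$ on $\tau_j$ and $|\eta_j|=\varepsilon_j$ elsewhere. Since $\sum_j|\eta_j|^2\le2$, Corollary \ref{corb}(ii) shows that
$$V^{(i)}h=\sum_j\eta_j(T)V_j(\eta_jh)\qquad(h\in H^2)$$
defines an element of $\mathcal I(S_1,T)$. On $\tau_j$, the function $XV^{(i)}1=\sum_k\eta_k^2XV_k1$ differs from $\eta_j^2\alpha_je_i$ by at most $2\delta$.

Put $W_0(h_1,\dots,h_N)=\sum_iV^{(i)}h_i$. Then $XW_0$ is multiplication by a matrix function whose values lie within $2\delta\sqrt N=1/2$ of diagonal unitary matrices. Hence $\|XW_0h\|\ge\|h\|/2$ for all $h$.
\end{proof}

\section{Preliminaries: quadratic forms and matrix weights}

In this section $N\in\mathbb N$, $M\ge1$, $0<\gamma\le\Gamma$, and $G$ is a Hermitian quadratic form on $H^2_N$ such that
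\begin{equation}\label{G}
\gamma\|h\|^2\le G(h)\le\Gamma\|h\|^2,\qquad G(\varphi h)\le M^2\|\varphi\|_\infty^2G(h)
\end{equation}
for $h\in H^2_N$ and $\varphi\in H^\infty$. Put
$$A=1+2K^2N(M^2-1).$$
Let $\mathbf L^p$ be the real $L^p$ space of Hermitian $N\times N$ matrix functions on $\TT$. The pairing between $\mathbf L^1$ and $\mathbf L^\infty$ is $\av{w,v}=\int\operatorname{tr}(wv)\dm$. For $w\ge0$ write $w[h]=\int(wh,h)\dm\in[0,\infty]$. We consider lower and upper weights for $G$:
\begin{align*}
\mathcal L&=\{0\le w\in\mathbf L^\infty: w[h]\le G(h)\text{ for all }h\in H^2_N\},\\
\mathcal U&=\{0\le w\in\mathbf L^1:\text{for some }n,\ G(z^nh)\le w[h]\text{ for all }h\in H^2_N\}.
\end{align*}
The set $\mathcal L$ is convex and weak-$*$ closed, and its elements satisfy $w\le\Gamma I$. So it is weakly compact in $\mathbf L^1$. The set $\mathcal U$ is convex, because $n$ can always be increased. It contains $\Gamma I$ and is stable under adding nonnegative elements of $\mathbf L^1$.

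It suffices to check the inequality defining $\mathcal U$ for bounded $h$. Indeed, if $\rho_k$ is outer with $|\rho_k|=\min(1,k/|h|)$ and $\rho_k(0)>0$, then $\rho_kh\to h$ in $H^2_N$ and $w[\rho_kh]\le w[h]$.

Given vectors $y_1,\dots,y_L$ and signs $\sigma\in\{-1,1\}^L$, we put $y_\sigma=\sum_l\sigma_ly_l$ and denote the average over $\sigma$ by $\EE$. The first lemma is a standard dual form of Khintchine's inequality.

\begin{lemma}\label{khin}
Suppose that $u_1,\dots,u_L\in\mathbb C^N$ and $\sum_lu_lu_l^*=I$. Then there are $b(\sigma)\in\mathbb C^N$ such that $|b(\sigma)|^2\le2N$ and $\EE\,u_\sigma b(\sigma)^*=I$. They can be chosen as Borel functions of $u_1,\dots,u_L$.
\end{lemma}

\begin{proof}
We have $\sum_l|u_l|^2=N$, and $(\sum_l|y_l|^2)^{1/2}\le\sqrt2\,\EE|y_\sigma|$ for all $y_l\in\mathbb C^N$ by \cite{LO}. So the functional $y_\sigma\mapsto\sum_l(y_l,u_l)$ has norm at most $\sqrt{2N}$ on a subspace of $L^1(\{-1,1\}^L;\mathbb C^N)$. A Hahn--Banach extension gives $b$ with $|b(\sigma)|^2\le2N$ and $\EE\,\sigma_lb(\sigma)=u_l$. Then $\EE\,u_\sigma b(\sigma)^*=\sum_lu_lu_l^*=I$. The set of admissible $b$ is nonempty and compact and has closed graph as a function of $(u_l)$, so there is a Borel selection.
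\end{proof}

\begin{lemma}\label{dual}
Suppose that $v\in\mathbf L^\infty$ and $v\ge\delta I$ for some $\delta>0$. Then
$$\inf_{w\in\mathcal U}\av{w,v}\le A\max_{w\in\mathcal L}\av{w,v}.$$
\end{lemma}

\begin{proof}
For $u\in\mathbf L^1$, let $p(u)$ be the infimum of $\sum_lG(g_l)$ over finite families $\{g_l\}\subset H^2_N$ with $u\le\sum_lg_lg_l^*$ a.e. The functional $p$ is sublinear and vanishes for $u\le0$. Taking $g_l=\rho e_l$, with $\rho$ outer and $|\rho|^2$ slightly larger than $\|u\|$, we see that $p(u)\le N\Gamma\int\|u\|\dm$. By the Hahn--Banach theorem, there is $w_0\in\mathbf L^\infty$ with $\av{w_0,\cdot}\le p$ and $\av{w_0,v}=p(v)$. Testing on $u\le0$ and on $u=hh^*$ shows that $w_0\in\mathcal L$. Thus
$$G_0(h)=G(h)-w_0[h]$$
is a nonnegative quadratic form.

Let $t>0$. Choose $g_1,\dots,g_L$ with $v\le v_1:=\sum_lg_lg_l^*$ and $\sum_lG(g_l)\le p(v)+t$. Then
$$\sum_lG_0(g_l)=\sum_lG(g_l)-\av{w_0,v_1}\le t.$$
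For $g\in H^2_N$ and inner $\varphi$ we have $w_0[\varphi g]=w_0[g]$, so that
$$G_0(\varphi g)\le(M^2-1)G(g)+G_0(g).$$
By Carath\'eodory's theorem, inner functions are weak-$*$ dense in the unit ball of $H^\infty$. Since $G_0$ is weakly lower semicontinuous, the last inequality holds on the whole ball. Write $G_0(h)=\|Bh\|^2$ with an operator $B$, and apply Lemma \ref{weight} to the maps $\varphi\mapsto B(\varphi g_\sigma)$. We obtain scalar weights $\omega_\sigma$ such that $G_0(\varphi g_\sigma)\le\int|\varphi|^2\omega_\sigma\dm$ for $\varphi\in H^\infty$, and
\begin{equation}\label{omega}
\EE\int\omega_\sigma\dm\le K^2\bigl((M^2-1)p(v)+M^2t\bigr).
\end{equation}

Apply Lemma \ref{khin} pointwise to $u_l=v_1^{-1/2}g_l$, and put $B_\sigma=b(\sigma)^*v_1^{-1/2}$. These are bounded row functions, and a.e. on $\TT$
$$\EE\,g_\sigma B_\sigma=I,\qquad B_\sigma vB_\sigma^*\le|b(\sigma)|^2\le2N.$$
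Let $P_{\sigma,n}$ be the $n$th Fej\'er mean of $B_\sigma$. Then $P_{\sigma,n}\to B_\sigma$ boundedly a.e., so $D_n=I-\EE\,g_\sigma P_{\sigma,n}$ tends to $0$ in $L^2$. For bounded $h\in H^2_N$ we have
$$z^nh=\EE\,(z^nP_{\sigma,n}h)\,g_\sigma+z^nD_nh,\qquad z^nP_{\sigma,n}h\in H^\infty.$$
In particular $z^nD_nh\in H^2_N$, and by convexity
$$G_0(z^nh)\le(1+t)\,\EE\int|P_{\sigma,n}h|^2\omega_\sigma\dm+(1+1/t)\Gamma\|D_nh\|^2.$$
Therefore
$$w_n=w_0+(1+t)\,\EE\,\omega_\sigma P_{\sigma,n}^*P_{\sigma,n}+(1+1/t)\Gamma D_n^*D_n\in\mathcal U.$$
By dominated convergence,
$$\lim_n\av{w_n,v}\le p(v)+2N(1+t)\,\EE\int\omega_\sigma\dm.$$
Use \eqref{omega} and let $t\to0$. This gives $\inf_{\mathcal U}\av{w,v}\le Ap(v)=A\av{w_0,v}$.
\end{proof}

\begin{lemma}\label{spike}
There exist $w\in\mathcal L$ and a scalar function $1\le s\in L^1$ with the following property. For every $\delta>0$ there is $n$ such that
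$$G(z^nh)\le Aw[h]+\delta\int s|h|^2\dm\qquad(h\in H^2_N).$$
\end{lemma}

\begin{proof}
Assume that $A\mathcal L$ does not meet the closure of $\mathcal U$ in $\mathbf L^1$. Then some $v\in\mathbf L^\infty$ satisfies $A\max_{\mathcal L}\av{w,v}<\inf_{\mathcal U}\av{w,v}$. Since $\mathcal U$ is stable under adding nonnegative functions, $v\ge0$. The strict inequality persists for $v+\delta I$ with small $\delta>0$, which contradicts Lemma \ref{dual}.

So there are $w\in\mathcal L$ and $w_j\in\mathcal U$ with $\int\|w_j-Aw\|\dm\le4^{-j}$. Put $s=1+\sum_j2^j\|w_j-Aw\|$. Then $w_j\le Aw+2^{-j}sI$ for all $j$.
\end{proof}

It remains to get rid of the unbounded function $s$, with no loss in the constant.

\begin{proposition}\label{glue}
Let $w$ be as in Lemma \ref{spike}. For every $\varepsilon>0$ there exists $\theta\in H^\infty$ such that $|\theta|\ge1/2$ a.e. on $\TT$ and
$$G(\theta h)\le Aw[\theta h]+\varepsilon\|h\|^2\qquad(h\in H^2_N).$$
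\end{proposition}

\begin{proof}
Consider the bounded Hermitian form $\Phi(h)=G(h)-Aw[h]$. We first show that
\begin{equation}\label{ess}
\limsup_k\Phi(f_k)\le0\quad\text{if }f_k\to0\text{ weakly in }H^2_N\text{ and }\sup_k\int s|f_k|^2\dm<\infty.
\end{equation}
Take $\delta$ and $n$ as in Lemma \ref{spike}, and write $f_k=p_k+z^nh_k$, where $p_k$ is a polynomial of degree less than $n$. Then $p_k\to0$ uniformly. Hence
$$\limsup_k\Phi(f_k)=\limsup_k\Phi(z^nh_k)\le\delta\sup_k\int s|f_k|^2\dm,$$
and \eqref{ess} follows because $\delta$ is arbitrary.

Let $\mathcal J$ be the ideal of all $\psi\in H^\infty$ with $s|\psi|^2\in L^\infty$. Put $\Phi_{\max}(\psi)=\sup_{\|h\|\le1}\Phi(\psi h)$. We claim that
\begin{equation}\label{step}
\limsup_k\Phi_{\max}(\psi+z^k\eta)\le\Phi_{\max}(\psi)\qquad(\psi,\eta\in\mathcal J).
\end{equation}
Choose $h_k$ in the unit ball with $\Phi((\psi+z^k\eta)h_k)\ge\Phi_{\max}(\psi+z^k\eta)-1/k$. Pass to a subsequence along which the upper limit in \eqref{step} is a limit and $h_k$ converges weakly to some $h$. Then
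$$(\psi+z^k\eta)h_k=\psi h+f_k,\qquad f_k=\psi(h_k-h)+z^k\eta h_k,$$
and \eqref{ess} applies to $f_k$. Since $\Phi(\psi h+f_k)=\Phi(\psi h)+\Phi(f_k)+o(1)$, we get \eqref{step}.

For $j\ge1$ let $\tau_j=\{j\le s<j+1\}$. Let $\eta_j$ be outer, with $|\eta_j|=1$ on $\tau_j$ and $|\eta_j|=2^{-j-1}s^{-1/2}$ elsewhere. Then $\eta_j\in\mathcal J$. Starting with $\theta_0=0$ and using \eqref{step}, choose integers $k_j\ge0$ so that
$$\theta_j=\theta_{j-1}+z^{k_j}\eta_j\quad\text{satisfies}\quad\Phi_{\max}(\theta_j)<\varepsilon.$$
The functions $\theta_j$ converge boundedly a.e. to some $\theta\in H^\infty$ with $1/2\le|\theta|\le3/2$ on $\TT$. Hence $\theta_jh\to\theta h$ in norm for every $h$, and $\Phi_{\max}(\theta)\le\varepsilon$.
\end{proof}

\section{Proof of Theorem \ref{upper}}

Take $W_0$ from Proposition \ref{exist} and put $G(h)=\|W_0h\|^2$. Then \eqref{G} holds with $M=C_{{\rm pol},T}$: first for polynomials $\varphi$, and then for all $\varphi\in H^\infty$ by Fej\'er approximation. Let $0<\varepsilon_1<\gamma/4$, and let $w$ and $\theta$ be given by Proposition \ref{glue} for $\varepsilon_1$. The space $\mathcal N=\theta H^2_N$ is closed, and $S_N|_{\mathcal N}\approx S_N$. For $f=\theta h$ we have $\|h\|^2\le4\|f\|^2\le4G(f)/\gamma$. Therefore
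$$w[f]\le G(f)\le A(1-4\varepsilon_1/\gamma)^{-1}w[f]\qquad(f\in\mathcal N).$$

Thus $w[\,\cdot\,]^{1/2}$ is an equivalent Hilbert norm on $\mathcal N$. In this norm, multiplication by $z$ is an isometry similar to $S_N$. By the Wold decomposition, it is unitarily equivalent to $S_N$. Let $J\colon H^2_N\to\mathcal N$ realize this equivalence. Then $W=W_0J$ belongs to $\mathcal I(S_N,T)$, and
$$\|h\|^2\le\|Wh\|^2\le A(1-4\varepsilon_1/\gamma)^{-1}\|h\|^2\qquad(h\in H^2_N).$$
For small $\varepsilon_1$ we obtain $\kappa(W)^2<A+\varepsilon$.

For the last assertion we use the perturbation argument of \cite[Lemma 2.1]{G22}. Let $T$ be a.c. and $x\in\HH$. By Corollary \ref{corb}(i), there is $V\in\mathcal I(S_N,T)$ whose range contains $(\varphi\rho)(T)x$ for all $\varphi\in H^\infty$, where $\rho$ is outer. Since $\rho H^\infty$ is weak-$*$ dense in $H^\infty$, the closure of this range contains $x$. For small $t>0$, the map $W+tV$ is bounded below and $\kappa(W+tV)^2<A+\varepsilon$. The closed span of the ranges of $W$ and $W+tV$ contains $x$. \qed

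\section{Preliminaries: a lacunary quadratic form}

For $j\ge1$ put
$$\lambda_j=(j+1)!,\qquad r_j=1-1/\lambda_j,\qquad\av F_j=\int_\TT F(r_j\zeta)\dm(\zeta).$$
Note that $r_j\ge1/2$ and $\lambda_{j+1}\ge3\lambda_j$. We begin with discrete versions of two familiar estimates of Littlewood--Paley and Carleson type.

\begin{lemma}\label{carl}
There is an absolute constant $C\ge1$ with the following property. Suppose that $k\ge2$, $v$ is a Hilbert space valued function analytic near $\{|z|\le r_k\}$, and $\varphi$ is a nonconstant polynomial with $\|\varphi\|_\infty\le1$. Then
$$\sum_{j<k}\lambda_j^{-2}\av{|v'|^2}_j\le C\av{|v|^2}_k,\qquad
\sum_{j<k}\lambda_j^{-2}\Bigl\langle\frac{|\varphi'|^2|v|^2}{1-|\varphi|^2}\Bigr\rangle_j\le C\av{|v|^2}_k.$$
\end{lemma}

\begin{proof}
By orthogonality, it suffices to check the first inequality for $v=z^n$, $n\ge1$. Put $x_j=n/\lambda_j$. For $j<k$ we have $r_j/r_k\le1-1/(2\lambda_j)$. So the left side divided by $r_k^{2n}$ is at most $4\sum_jx_j^2\mathrm e^{-x_j}$. Since $x_{j+1}\le x_j/3$, this is bounded by an absolute constant $C_1$.

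For $\psi=\varphi^n$, the identity $\psi'v=(\psi v)'-\psi v'$ now gives
$$\sum_{j<k}\lambda_j^{-2}\av{|\psi'v|^2}_j\le4C_1\av{|v|^2}_k.$$
It remains to use $|\varphi'|^2/(1-|\varphi|^2)=\sum_{n\ge1}n^{-2}|(\varphi^n)'|^2$.
\end{proof}

Fix $M>1$ and put $\delta=1-M^{-2}$. For $n\ge1$ choose an integer $R_n\ge(n+C)/\delta$, and put $J_n=R_n^{4R_n}$. Divide $\mathbb N$ into consecutive intervals $I_1,I_2,\dots$, where $I_n$ has $nJ_n$ elements. For $j\in I_n$, let $i(j)\in\{1,\dots,n\}$ be congruent to $j$ modulo $n$.

For $1\le\ell\le R_n$, let $\mathcal B_{n,\ell}$ be the partition of $I_n$ into consecutive intervals of length $nL$, where $L=R_n^{4\ell}$. On each $\beta\in\mathcal B_{n,\ell}$, the function $i(\cdot)$ takes each of the values $1,\dots,n$ exactly $L$ times. Put $k(\beta)=1+\max\beta$. For $f=(f_i)\in H^2_\infty$ and a scalar polynomial $g$ define
\begin{align*}
B_\beta(f,g)&=L^{-1/2}\sum_{j\in\beta}\lambda_j^{-1}\int_\TT f_{i(j)}'(r_j\zeta)\,g(r_j\zeta)\,\overline\zeta^{\,\lambda_j-1}\dm(\zeta),\\
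q_\beta(f)&=\sup\{|B_\beta(f,g)|:\av{|g|^2}_{k(\beta)}\le1\},\\
Q(f)&=\sum_{n\ge1}\frac1{R_n}\sum_{\ell=1}^{R_n}\ \sum_{\beta\in\mathcal B_{n,\ell}}q_\beta(f)^2\in[0,\infty].
\end{align*}
The number $q_\beta(f)$ is the norm of a functional on a Hilbert space, and this functional depends linearly and continuously on $f$. So each $q_\beta^2$ is a bounded nonnegative quadratic form, and $Q$ is lower semicontinuous on $H^2_\infty$.

If $f=he_i$ with $h\in H^2$, then at most $L$ terms of $B_\beta(f,g)$ are nonzero. The Cauchy--Schwarz inequality gives $q_\beta(he_i)^2\le\sum_{j\in\beta}\lambda_j^{-2}\av{|h'|^2}_j$. By Lemma \ref{carl},
\begin{equation}\label{coord}
Q(he_i)\le\sum_{j\ge1}\lambda_j^{-2}\av{|h'|^2}_j\le C\|h\|^2.
\end{equation}

The averaging over $\ell$ in the definition of $Q$ serves to make the constant in the last term of the next inequality independent of $M$.

\begin{proposition}\label{pb}
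If $f\in H^2_\infty$ and $\varphi$ is a polynomial with $\|\varphi\|_\infty\le1$, then
$$Q(\varphi f)\le M^2Q(f)+8C\|f\|^2.$$
\end{proposition}

\begin{proof}
We may assume that $f\ne0$ and $\varphi$ is nonconstant. Let $u$ be a scalar outer function with $|u|=|f|$ on $\TT$. Then $|f|\le|u|$ in the disc. Put
$$a(z)=(1-|z|)|\varphi'(z)|,\qquad\omega=1-|\varphi|^2/M^2,$$
so that $\omega\ge\max(\delta,1-|\varphi|^2)$. Put also
$$\alpha_j=\Bigl\langle\frac{a^2|u|^2}{1-|\varphi|^2}\Bigr\rangle_j,\qquad\mu_j=\Bigl\langle\frac{|u|^2}{\omega}\Bigr\rangle_j.$$
By Lemma \ref{carl}, $\sum_j\alpha_j\le C\|f\|^2$. The sequence $\mu_j$ is nondecreasing, because $|u|^2/\omega=\sum_{p\ge0}|u\varphi^p/M^p|^2$. It is bounded by $\|f\|^2/\delta$.

\emph{Estimate for one interval.} Fix $\beta\in\mathcal B_{n,\ell}$, and write $R=R_n$, $L=R^{4\ell}$, $k=k(\beta)$. By the Fej\'er--Riesz theorem, there is a polynomial $\psi$ with no zeros in $\{|z|\le r_k\}$ such that $|\psi|^2=\omega$ for $|z|=r_k$. By the minimum principle and the superharmonicity of $\log\omega$,
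$$\delta\le|\psi|^2\le\omega\qquad(|z|\le r_k).$$
Thus $d=|\psi|^{-2}-\omega^{-1}\ge0$ in this disc. Since $\av{|u/\psi|^2}_j\le\av{|u/\psi|^2}_k=\mu_k$ for $j<k$, we have
\begin{equation}\label{tele}
\av{|u|^2d}_j\le\mu_k-\mu_{\min\beta}\qquad(j\in\beta).
\end{equation}

Let $g$ be a polynomial. Put $\nu^2=\av{\omega|g|^2}_k$ and $v=fg\psi/u$. The vector function $v$ is analytic in the unit disc, and $\av{|v|^2}_k\le\nu^2$. Each index $i\le n$ occurs $L$ times in $\beta$, and the means of $|v_i|^2$ increase with the radius. This and Lemma \ref{carl} give
\begin{equation}\label{v}
\frac1L\sum_{j\in\beta}\av{|v_{i(j)}|^2}_j\le\nu^2,\qquad\sum_{j\in\beta}\av{a^2|v|^2}_j\le C\nu^2.
\end{equation}
By the Leibniz rule,
$$|B_\beta(\varphi f,g)-B_\beta(f,\varphi g)|\le L^{-1/2}\sum_{j\in\beta}\Bigl\langle\frac{a|u||v_{i(j)}|}{|\psi|}\Bigr\rangle_j=Y_1+Y_2,$$
where $Y_1$ and $Y_2$ are the contributions of the sets $\{a\le RL^{-1/2}\}$ and $\{a>RL^{-1/2}\}$.

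Let $\chi_\ell$ be the indicator of $\{R^{-2\ell-1}<a\le R^{-2\ell+1}\}$. On the set $\{a\le RL^{-1/2}\}$, either $a^2\le1/(R^2L)$ or $\chi_\ell=1$. Therefore, on this set,
$$\frac{a^2}{|\psi|^2}\le\frac{a^2}{\omega}+\frac d{R^2L}+\frac{a^2\chi_\ell}\delta.$$
By the Cauchy--Schwarz inequality, the first estimate in \eqref{v}, and \eqref{tele},
$$Y_1^2\le\nu^2\Bigl(\sum_{j\in\beta}\alpha_j+\frac n{R^2}(\mu_k-\mu_{\min\beta})+\frac1\delta\sum_{j\in\beta}\av{a^2|u|^2\chi_\ell}_j\Bigr).$$
On the other set, $L^{-1/2}<a/R$. The second estimate in \eqref{v} and the inequality $C\le\delta R^2$ give
$$Y_2^2\le\frac1{\delta R^2}\Bigl(\sum_{j\in\beta}\av{a^2|u||v|}_j\Bigr)^2\le\nu^2\sum_{j\in\beta}\alpha_j.$$
Consequently $Y_1+Y_2\le E_\beta\nu$, where
$$E_\beta^2=4\sum_{j\in\beta}\alpha_j+\frac{2n}{R^2}(\mu_{k(\beta)}-\mu_{\min\beta})+\frac2\delta\sum_{j\in\beta}\av{a^2|u|^2\chi_\ell}_j$$
does not depend on $g$. Now $\av{|\varphi g/M|^2}_k+\nu^2=\av{|g|^2}_k$. Hence
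\begin{align*}
|B_\beta(\varphi f,g)|&\le Mq_\beta(f)\av{|\varphi g/M|^2}_k^{1/2}+E_\beta\nu\\
&\le\bigl(M^2q_\beta(f)^2+E_\beta^2\bigr)^{1/2}\av{|g|^2}_k^{1/2},
\end{align*}
and so $q_\beta(\varphi f)^2\le M^2q_\beta(f)^2+E_\beta^2$.

\emph{Summation.} For fixed $n$ we have $\sum_\ell\chi_\ell\le1$, $\delta R_n\ge1$ and $n/R_n^2\le\delta$. For each $\ell$, the differences $\mu_{k(\beta)}-\mu_{\min\beta}$ telescope. Therefore
$$\frac1{R_n}\sum_{\ell=1}^{R_n}\sum_{\beta\in\mathcal B_{n,\ell}}E_\beta^2\le6\sum_{j\in I_n}\alpha_j+2\delta(\mu_{\min I_{n+1}}-\mu_{\min I_n}).$$
The sum of the right sides over $n$ is at most $(6C+2)\|f\|^2\le8C\|f\|^2$.
\end{proof}

\begin{proposition}\label{large}
Suppose that $N\in\mathbb N$ and $\Theta$ is a bounded analytic function whose boundary values are isometries from $\mathbb C^N$ to $\ell^2$. Then
$$\sup\{Q(\Theta h):h\in H^2_N,\ \|h\|=1\}\ge N/\mathrm e^2.$$
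\end{proposition}

\begin{proof}
Put $c_j=r_j^{\lambda_j-1}\in[1/\mathrm e,1]$ and
$$\Lambda_n(f)=\sum_{j\in I_n}c_j\,(\widehat f(\lambda_j),e_{i(j)}).$$
Then $\sum_{\beta\in\mathcal B_{n,\ell}}B_\beta(f,1)=L^{-1/2}\Lambda_n(f)$, and $\mathcal B_{n,\ell}$ has $J_n/L$ elements. Applying the Cauchy--Schwarz inequality for each $\ell$ and averaging over $\ell$, we get
\begin{equation}\label{Lam}
Q(f)\ge|\Lambda_n(f)|^2/J_n\qquad(n\ge1).
\end{equation}

The functions $\Theta^*e_i\in L^2_N$ have no positive Fourier frequencies, and $\sum_i\|\Theta^*e_i\|^2=N$. Fix $d\in\mathbb N$. For $i\le d$, let $h_i$ be the part of the Fourier series of $\Theta^*e_i$ with frequencies in $[-d,0]$. For $i>d$, let $h_i=0$. Then $s_d=\sum_i\|h_i\|^2$ tends to $N$ as $d\to\infty$, and we take $d$ so large that $s_d>0$. The functions $F_i=\Theta h_i$ have no frequencies below $-d$, and
$$\sum_i\|F_i\|^2=s_d,\qquad(\widehat F_i(0),e_i)=\|h_i\|^2.$$

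Let $n>d$ be so large that $\lambda_j-\lambda_{j-1}>d$ for $j\in I_n$. Put $h=\sum_{j\in I_n}z^{\lambda_j}h_{i(j)}$. Then $h\in H^2_N$, $\|h\|^2=J_ns_d$, and
$$\Lambda_n(\Theta h)=\sum_{j,k\in I_n}c_k\,\bigl(\widehat F_{i(j)}(\lambda_k-\lambda_j),e_{i(k)}\bigr).$$
The terms with $k<j$ vanish. The terms with $k=j$ add up to at least $J_ns_d/\mathrm e$. At most $dnJ_n^2$ terms with $k>j$ are nonzero, so their sum has modulus at most $(dn)^{1/2}J_n\varepsilon_n$, where
$$\varepsilon_n^2=\sum_{i\le d}\ \sum_{j,k\in I_n,\ j<k}|\widehat F_i(\lambda_k-\lambda_j)|^2.$$
The numbers $\lambda_k-\lambda_j$ with $j<k$ are pairwise distinct, because $2\lambda_k/3\le\lambda_k-\lambda_j<\lambda_k$. Hence $\sum_n\varepsilon_n^2\le s_d$, and so $n\varepsilon_n^2\to0$ along a subsequence. Along this subsequence, \eqref{Lam} gives
$$\frac{Q(\Theta h)}{\|h\|^2}\ge\frac{(s_d/\mathrm e-o(1))^2}{s_d}.$$
Thus the supremum is at least $s_d/\mathrm e^2$. Let $d\to\infty$.
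\end{proof}

\section{Proof of Theorem \ref{lower}}

Let $Q$ be the form from Sec. 6. Put
$$t=\frac{M^2-1}{8C},\qquad\|f\|_Q^2=\|f\|^2+tQ(f).$$
Since $Q$ is lower semicontinuous, $\{f\in H^2_\infty:Q(f)<\infty\}$ is complete in the Hilbert norm $\|\cdot\|_Q$. By \eqref{coord}, it contains the functions $z^pe_i$, $p\ge0$, $i\ge1$. Let $\HH$ be their closed span in this norm. By Proposition \ref{pb},
$$\|\varphi f\|_Q^2\le(1+8Ct)\|f\|^2+M^2tQ(f)=M^2\|f\|_Q^2$$
for every polynomial $\varphi$ with $\|\varphi\|_\infty\le1$. So $Tf=zf$ defines an operator on $\HH$ with $C_{{\rm pol},T}\le M$.

The inclusion of $\HH$ in $H^2_\infty$ belongs to $\mathcal I(T,S_\infty)$. By \eqref{coord}, the map $(h_i)\mapsto\sum_i2^{-i}h_ie_i$ belongs to $\mathcal I(S_\infty,T)$. Both maps are injective and have dense range, so $T\sim S_\infty$.

Let $n_k$ be the integer part of $(\lambda_k\lambda_{k+1})^{1/2}$. We claim that
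\begin{equation}\label{lim}
\lim_k\|T^{n_k}f\|_Q=\|f\|\qquad(f\in\HH).
\end{equation}
Fix $p$ and $i$, and put $x_j=(n_k+p)/\lambda_j$. By the first inequality in \eqref{coord},
$$Q(z^{n_k+p}e_i)\le4\sum_jx_j^2\mathrm e^{-2x_j}.$$
As $k\to\infty$ we have $x_k\to\infty$ and $x_{k+1}\to0$. Since $x_{j+1}\le x_j/3$, the sum tends to $0$. This proves \eqref{lim} on a dense subset of $\HH$, and the general case follows from power boundedness.

By \eqref{lim}, $\|f\|\le\|X_Tf\|\le M\|f\|$ for $f\in\HH$. So the isometry $T^{(a)}|_{\operatorname{clos}X_T\HH}$ is similar to $S_\infty$, and therefore unitarily equivalent to it. Thus $T^{(a)}\cong U_\infty$.

Now let $N\in\mathbb N$, and let $W\in\mathcal I(S_N,T)$ be bounded below. Normalize $W$ so that $\|h\|\le\|Wh\|_Q\le\kappa(W)\|h\|$. By \eqref{lim},
$$\|Wh\|=\lim_k\|W(z^{n_k}h)\|_Q\ge\|h\|.$$
Hence $\mathcal M=WH^2_N$ is closed in $H^2_\infty$, $S_\infty|_{\mathcal M}\approx S_N$, and
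$$\|f\|^2+tQ(f)\le\kappa(W)^2\|f\|^2\qquad(f\in\mathcal M).$$
By the Beurling--Lax--Halmos theorem, $\mathcal M=\Theta H^2_N$ with $\Theta$ as in Proposition \ref{large}. That proposition gives
$$\kappa(W)^2\ge1+\frac{tN}{\mathrm e^2}=1+cN(M^2-1),\qquad c=\frac1{8\mathrm e^2C}.$$

Finally, assume that some $W\in\mathcal I(S_\infty,T)$ is bounded below. Its restrictions to the spaces $H^2_N$ have similarity constants at most $\kappa(W)$. This contradicts the last inequality for large $N$. \qed

\end{document}
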